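\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ct}{\mathfrak t}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\begin{document}
\title{A classification of integrable boundaries\\ for the $SO(N)$ principal chiral field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical $SO(N)$ principal chiral model, $N\geq5$, on a half-line, with the boundary field confined to an arbitrary submanifold and coupled to an arbitrary abelian gauge field. We prove that conservation of the spin-3 charge alone implies integrability. The whole tower of local charges, including the Pfaffian, is then conserved and in involution, and the Lax pair has a rational reflection matrix, which we give in closed form. This reduces the classification of such boundaries to algebra. For compact submanifolds we complete it, and find five families. Besides the known conditions, they include ones which break the left and right symmetries to different proper subgroups, and two-parameter deformations of the Neumann condition.
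\end{abstract}

\section{The model in the bulk}

We begin by fixing notation. The field $g(x,t)$ lies in $G=SO(N)$, with $N\geq 5$, and the Lie algebra $\g$ carries the inner product $\ip uv=-\Tr uv$. With $j_\mu=g^{-1}\partial_\mu g$ and $\partial_\pm=\partial_0\pm\partial_1$, the field equations are
\begin{equation}\label{eom}
\partial_-j_+=-\partial_+j_-=\tfrac12[j_+,j_-]\,.
\end{equation}
They express the flatness, for all $w$, of the Lax connection \cite{ZM}
\begin{equation}\label{lax}
L_\pm(w)=\tfrac12(1+w^{\mp1})\,j_\pm\,,\qquad L_0=\tfrac12(L_++L_-)\,.
\end{equation}
They also give $\partial_\mp\Phi(j_\pm)=0$ for every invariant polynomial $\Phi$, and hence local charges such as $q_{\pm3}=\int\Tr j_\pm^4\,dx$. Evans, Hassan, MacKay and Mountain \cite{EHMM} found an infinite family of such polynomials, containing the Pfaffian when $N$ is even, whose charges commute on the full line. Commutativity amounts to
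\begin{equation}\label{exact}
\ip{\Psi'(u)}{d\Phi'(u)}=dW(u)
\end{equation}
for any two members $\Phi,\Psi$ and some polynomial $W$, where a prime denotes the gradient.

We identify all tangent spaces of $G$ with $\g$ by left translation. The Levi-Civita connection is then $\nabla=d+\frac12\ad(g^{-1}dg)$. It preserves the bracket of $\g$, and its curvature is $-\frac14\ad[u,v]$. Square brackets between elements of $\g$ always mean the pointwise bracket.

We shall need the following result of Leger and Luks \cite{LL}. It is proved for split algebras, and passes to compact ones by complexification.

\begin{lemma}
Let $\g$ be simple of rank at least two. If linear maps $e,e'$ of $\g$ satisfy $[eu,v]+[u,ev]=e'[u,v]$ for all $u,v$, then $e=\ad y+\kappa$ and $e'=\ad y+2\kappa$ for some $y\in\g$ and some scalar $\kappa$.
\end{lemma}

\section{General boundary conditions}

Let the model live on $x\leq0$, with currents vanishing at $-\infty$. By a boundary condition (BC) we mean a connected immersed submanifold $\D$ of $G$, to which $g(0,t)$ is confined, together with a closed two-form $\omega$ on $\D$. Locally $\omega$ is the field strength of a boundary Lagrangian linear in $\partial_0g$. Let $\m$ and $\n$ be the tangent and normal spaces of $\D$, and write $\omega(u,v)=\ip{Fu}{v}$, with $F$ a skew map of $\m$. Varying the action shows that, at $x=0$, the $\m$-component of $j_1$ is $Fj_0$. Together with $j_0\in\m$, this says that
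\begin{equation}\label{bc}
j_+=R\,j_-\,,\qquad R=\frac{1+F}{1-F}\ \hbox{ on }\m\,,\qquad R=-1\ \hbox{ on }\n\,.
\end{equation}
The orthogonal matrix $R$ may vary over $\D$. We put $\rho=1+R$, so that $\m=\im\rho$ and $\n=\ker\rho$.

A \emph{reflection matrix}, in the sense of Sklyanin \cite{Skl}, is a function $K(w)$ on $\D$, rational in $w$ and lying in $\Aut\g$ for real $w$, such that (\ref{bc}) implies
\begin{equation}\label{flat}
\partial_0K(w)=K(w)\ad L_0(\ep/w)-\ad L_0(w)\,K(w)
\end{equation}
at $x=0$. Here $\ep=1$ (the chiral case) or $\ep=-1$ (the non-chiral case). If $T(w)$ is the transport matrix of $\ad L_1(w)$ from $-\infty$ to $0$, then $T(w)^{-1}K(w)T(\ep/w)$ is conserved, and generates the non-local charges.

Earlier work has proceeded by example or by ansatz. MacKay \cite{M} proposed mixed Dirichlet/Neumann conditions which conserve the charges built from traces, and left the Pfaffian open. MacKay and Short \cite{MS} replaced these by two classes with $\omega=0$, associated with symmetric spaces $G/H$, which conserve the whole tower; non-local charges followed in \cite{DMS}. Gombor \cite{G} found one-parameter BCs with $\D=G$ and symmetry $G\times H$ or $H\times G$. He also pointed out that the quantum bootstrap allows the left and right symmetries to be broken independently. Field-dependent reflection matrices are known for spheres and anti-de Sitter spaces \cite{G,LZ}, and most recently for twisted conjugacy classes in $AdS_3\times S^3$ \cite{CD,BS}. The rank-one group $SU(2)$ is special, since its local densities are functions of the stress tensor, and we claim nothing about it; see \cite{ABGKP,G}.

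We shall make no ansatz for $\D$, $\omega$ or $K$. We call a local charge conserved if its flux through $x=0$ is the time derivative of a function of $g$ and finitely many of its derivatives there.

\begin{theorem}\label{T1}
For any BC the following are equivalent.
\begin{itemize}
\item[(i)] The charge $q_3+q_{-3}$ is conserved.
\item[(ii)] $R=\ep\alpha$, where $\ep=\pm1$ and $\alpha\in\Ad O(N)$ at every point of $\D$.
\item[(iii)] There is a reflection matrix with values in $\Ad O(N)$.
\end{itemize}
When they hold, every invariant polynomial gives a conserved charge, and the charges of the family (\ref{exact}) are in involution.
\end{theorem}

We call such BCs \emph{integrable}. Theorem~\ref{T1} is proved in sections 3 and 4, where the reflection matrix is given by (\ref{K}). In section 5 we show that integrable BCs correspond, locally, to the solutions of an algebraic problem. In sections 6 and 7 we list all those with $\D$ compact.

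\section{The local charges}

We first show that (i) implies (ii). The flux of $q_3+q_{-3}$ is $\Tr(Rj_-)^4-\Tr j_-^4$. At $x=0$, equations (\ref{eom}) and (\ref{bc}) express all derivatives of $g$ through $g,j_-,\partial_0j_-,\ldots$, and these are unconstrained. Suppose that the flux is $\partial_0\Sigma$. Since it contains no derivatives of $j_-$, the function $\Sigma$ depends on $g$ alone. Then $\partial_0\Sigma$ is linear in $j_-$ while the flux is quartic, so both vanish. Thus $R$ preserves $\Tr u^4$.

Define symmetric operators ${\cal A},{\cal B}$ on $S^2\g$, regarded as a space of four-index tensors, by the full contractions
\[
(v\otimes v)\cdot{\cal A}(u\otimes u)=\Tr u^2v^2\,,\qquad (v\otimes v)\cdot{\cal B}(u\otimes u)=\Tr uvuv\,.
\]
The complement of the invariant line in $S^2\g$ consists of four-forms, Weyl tensors and traceless Ricci tensors. On these $({\cal A},{\cal B})$ takes the values $(0,-1)$, $(0,\frac12)$ and $(\frac{N-2}4,\frac12)$ respectively. Now $R\otimes R$ fixes the invariant line. By polarizing $\Tr u^4$ we see that it commutes with $4{\cal A}+2{\cal B}$, whose three eigenvalues $-2,1,N-1$ are distinct. It therefore commutes with ${\cal A}$ and ${\cal B}$ separately, and so $R$ preserves $|[u,v]|^2$.

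Sectional curvatures determine the curvature tensor, and the curvature operators span $\ad\g$. Hence $R\,(\ad u)R^{-1}=\ad\alpha u$ for some automorphism $\alpha$, and $R=\pm\alpha$ by Schur's lemma. Every automorphism lies in $\Ad O(N)$ unless $N=8$, and in that case the others do not preserve $\Tr u^4$. This proves (ii).

Conversely, assume (ii). For an invariant polynomial $\Phi$, the polynomial $\tilde\Phi=\Phi\circ R$ is invariant, and is the same at all points of $\D$. The charge
\begin{equation}\label{charge}
q_\Phi=\int_{-\infty}^0\big(\Phi(j_+)+\tilde\Phi(j_-)\big)\,dx
\end{equation}
has flux $\Phi(Rj_-)-\tilde\Phi(j_-)=0$, and in particular (i) holds. For the Pfaffian, with $N=2n$ and $\alpha=\Ad O$, we have $\tilde\Phi=\ep^n(\det O)\Phi$.

The charge $q_\Phi$ generates $g^{-1}\delta g=\xi\equiv\Phi'(j_+)+\tilde\Phi'(j_-)$. At $x=0$ this is $\rho\,\tilde\Phi'(j_-)$, which is tangent to $\D$. Under a variation $g^{-1}\delta g=\eta$, the boundary term in $\delta q_\Phi$ is $\ip{(R-1)\tilde\Phi'}{\eta}=\omega(\xi,\eta)$. This matches the contribution of $\omega$ to the symplectic form, just as it does for the energy, so the flow is Hamiltonian on the half-line. Now use $\delta j_\pm=\partial_\pm\xi+[j_\pm,\xi]$, equation (\ref{eom}), and the fact that $u$, $\Phi'(u)$ and $\Psi'(u)$ commute. For two members of the family (\ref{exact}) we obtain
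\begin{align*}
\delta q_\Psi&=2\int_{-\infty}^0\Big(\ip{\Psi'(j_+)}{\partial_1\Phi'(j_+)}-\ip{\tilde\Psi'(j_-)}{\partial_1\tilde\Phi'(j_-)}\Big)dx\\
&=2\big(W(j_+)-W(Rj_-)\big)\big|_{x=0}=0\,,
\end{align*}
so that the charges are in involution.

\section{The reflection matrix}

That (iii) implies (ii) is immediate. Being bounded for real $w$, $K$ is regular at $w=0$, and the residue of (\ref{flat}) there gives $R=\ep K(0)$. We now assume (ii) and construct $K$.

The first step is to use $d\omega=0$, which is a first-order equation for $R$ (compare \cite{ALZ} for the WZW model). Write $D_u=\nabla_{\rho u}$. Since $\alpha$ is an automorphism, $D_uR=R\ad(\psi u)$ for some linear map $\psi$ vanishing on $\n$. Take $\g$-valued functions $u,v,y$ which are covariantly constant at a given point. The commutator of the vector fields $\rho u$ and $\rho v$ is there $R([\psi u,v]-[\psi v,u])$. Using $\omega(\rho u,\rho v)=\ip{Ru}v-\ip u{Rv}$, we find
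\begin{equation}\label{domega}
d\omega(\rho u,\rho v,\rho y)=2\big(\ip{[\psi u,v]}y+\ip{[\psi v,y]}u+\ip{[\psi y,u]}v\big)\,.
\end{equation}
This vanishes if and only if $[\psi u,v]+[u,\psi v]=-\psi^T[u,v]$. By the Lemma, in which $-\kappa=2\kappa$ here, that holds if and only if $\psi\in\ad\g$. So there is a function $b:\D\to\g$ with
\begin{equation}\label{DR}
D_uR=R\ad(Bu)\,,\qquad B=\ad b\,,\qquad B\,\n=0\,.
\end{equation}
As $B$ is skew, its image lies in $\m$. We may therefore put $\tau=\frac12(1+F)B$, which satisfies $\rho\tau=RB$. We claim that a reflection matrix is
\begin{equation}\label{K}
K(w)=PQ^{-1}\,,\qquad P=\alpha+2w\tau-w^2\,,\qquad Q=1-2\ep w\tau-w^2\alpha\,.
\end{equation}

We check first that $K$ is orthogonal. We have $\ep K=-1$ on $\n$, and
\begin{equation}\label{sum}
\ep P+Q=(1-\ep w^2)\rho\,,\qquad \ep P-Q=(1+\ep w^2)(R-1)+4\ep w\tau\,.
\end{equation}
Introduce the parameter $\la=(1+\sqrt\ep\,w)/(1-\sqrt\ep\,w)$, in which $w\mapsto\ep/w$ becomes $\la\mapsto-\la$. Then on $\m$
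\begin{equation}\label{cayley}
\ep K=\frac{1+\F}{1-\F}\,,\qquad \F=\la F_++\la^{-1}F_-\,,
\end{equation}
where
\begin{equation}\label{Fpm}
F_\pm=\tfrac12F\pm\tfrac14\sqrt\ep\,(1+F)B(1-F)\,.
\end{equation}
The $F_\pm$ are skew, so $K^TK=1$.

It remains to show that $K$ is an automorphism and satisfies (\ref{flat}). Set
\[
A_u(w)=\tfrac12(w^{-1}Ru+wu)\,,\qquad D^w_u=D_u+\ad A_u(w)\,.
\]
With $u=\frac12j_-$ we have $j_0=\rho u$ and $D_u^w=\partial_0+\ad L_0(w)$. Thus (\ref{flat}) is the statement that, for all $u$,
\begin{equation}\label{inter}
D_uK=K\ad A_u(\ep/w)-\ad A_u(w)\,K\,.
\end{equation}
By (\ref{DR}), the commutator of the vector fields $\rho u$ and $\rho v$ is $\rho(u\circ v)$, where $u\circ v=D_uv-D_vu+\tau[u,v]$. The curvature $[D_u^w,D_v^w]-D^w_{u\circ v}$ is $\ad\Omega^w(u,v)$, with
\[
\Omega^w(u,v)=-\tfrac14[\rho u,\rho v]+\tfrac12(w^{-1}-w)\,\tau[u,v]+[A_u,A_v]\,.
\]
The terms in $[Ru,v]+[u,Rv]$ cancel, and $[Ru,Rv]=\alpha[u,v]$, so that
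\begin{equation}\label{curv}
\Omega^w(u,v)=\frac{1-w^2}{4w^2}\,P[u,v]\,,\qquad \Omega^{\ep/w}(u,v)=\frac{1-w^2}{4w^2}\,Q[u,v]\,.
\end{equation}
This explains (\ref{K}), and shows that the reflection matrix is unique: it must carry one curvature into the other.

We now construct, for each $k\geq1$, an automorphism-valued formal power series $K_k(w)$ on $\D$ such that
\[
K_k^{-1}D_u^wK_k=D_u^{\ep/w}+\ad E(u)\,,\qquad E(u)=w^k\,eu+O(w^{k+1})\,,
\]
for some linear map $e$. By (\ref{DR}) we may take $K_1=\alpha\exp(2\ep wB)$. Given $K_k$, comparison of the curvatures of the two sides gives
\[
\frac{1-w^2}{4w^2}\,(K_k^{-1}P-Q)[u,v]=\frac\ep2\,w^{k-1}\big([eu,v]+[u,ev]\big)+O(w^k)\,.
\]
Since $[\g,\g]=\g$, it follows that
\[
K_k^{-1}K=1+2\ep w^{k+1}e'+O(w^{k+2})\,,\qquad e'[u,v]=[eu,v]+[u,ev]\,.
\]
The Lemma gives $e=\ad y+\kappa$ and $e'=\ad y+2\kappa$. Both $K_k$ and $K$ are orthogonal, so $e'$ is skew and $\kappa=0$. Passing to $K_{k+1}=K_k\exp(2\ep w^{k+1}\ad y)$ changes $E(u)$ by $-w^k[y,u]+O(w^{k+1})$, which completes the induction.

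Thus $K$ agrees with $K_k$ through order $w^k$, for every $k$. It is therefore an automorphism, and satisfies (\ref{inter}), to all orders in $w$. As $K$ is rational, both statements hold identically. This proves Theorem~\ref{T1}.

\section{Reduction to an algebraic problem}

Call a rational function $K(w)$, lying in $\Ad O(N)$ for real $w$, \emph{admissible} if $\ep K=-1$ on a fixed subspace $\n\subset\g$ and $\ep K$ has the form (\ref{cayley}) on $\n^\perp$. The $F_\pm$ are fixed by $K(0)=\alpha$ and $K'(0)=2\ep\alpha\ad b$, so an admissible $K$ is given by (\ref{K}). Admissibility is thus an algebraic condition on the pair $(\alpha,b)$.

\begin{theorem}\label{T2}
For every $g_0\in G$ and every admissible $K_0$ there is an integrable BC through $g_0$ whose reflection matrix at $g_0$ is $K_0$. It is unique near $g_0$.
\end{theorem}

Uniqueness is the easier part. Put $S=\alpha-\alpha^{-1}$. Then $\alpha^{-1}K=1+2\ep wB+w^2(S+4B\tau)+\cdots$, and the term of order $w$ in (\ref{inter}) is
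\begin{equation}\label{Db}
D_ub=B\tau u+\tfrac14(1+\ep)Su\,.
\end{equation}
Together with (\ref{DR}) and $g^{-1}\dot g=\rho u$, this is a closed system of ordinary differential equations. It is smooth at fixed rank of $\rho$, and its solutions sweep out $\D$ near $g_0$.

For existence, let $\alpha$ and $\tau$ be arbitrary linear maps of $\g$. Put $R=\ep\alpha$, and define $K$ by (\ref{K}) as a power series. For $u\in\g$, write $X=\ad u$ and $X'=\ad\alpha u$, and define an analytic vector field $V_u$ on the space of triples $(g,\alpha,\tau)$ by $g^{-1}\dot g=\rho u$ and
\begin{equation}\label{flow}
\begin{split}
D_u\alpha&=\ep(\tau X-X'\tau)+\alpha[\tau,X]\,,\\
D_u\tau&=\tfrac14\big(\ep(X'-X)+[\alpha,X]\big)+\tau[\tau,X]\,.
\end{split}
\end{equation}
Comparing powers of $w$, we see that when $\alpha X=X'\alpha$ these equations say
\[
D_uP=-\ad A_u(w)\,P+P\big(\tfrac12(w+\ep/w)X+[\tau,X]\big)\,.
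\]
The last bracket is invariant under $w\mapsto\ep/w$, and $Q(w)=-w^2P(\ep/w)$. Hence (\ref{inter}) holds up to multiples of the entries of $\alpha X-X'\alpha$.

Let $I$ be the ideal of polynomials in $(\alpha,\tau)$ generated by the Taylor coefficients of $K[v,y]-[Kv,Ky]$, for all $v,y$. It contains the entries of $\alpha X-X'\alpha$. Since the $\ad A_u$ are derivations, (\ref{inter}) shows that $V_uI\subset I$. A finite set of generators of $I$ therefore obeys a homogeneous linear differential equation along each flow, so the flows preserve the zero set of $I$.

Let $\cal O$ be the orbit, under these flows, of the point given by $g_0$ and $K_0$. On $\cal O$ the matrix $K$ is an automorphism and satisfies (\ref{inter}). Its derivative $K'(0)=2\rho\tau$ has the form $2RB$ with $B\in\ad\g$, and $D_uR=R\ad(Bu)$. As $B=-\tau^T\rho$, we have $D_u\rho=\rho\tau X+RX\tau^T\rho$, so the rank of $\rho$ is constant on $\cal O$. By Nagano's theorem \cite{Nag}, an orbit of analytic vector fields is an immersed manifold whose tangent spaces are spanned by the fields and their iterated commutators.

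Say that a vector field on $\cal O$ has \emph{symbol} $u:{\cal O}\to\g$ if it projects to $\rho u$ on $G$ and the covariant derivative of $K$ along it is given by (\ref{inter}). The field $V_u$ has symbol $u$. If two fields have symbols $u$ and $v$, the calculation (\ref{curv}) applies to them, and $KQ=P$ then shows that their commutator has symbol $u\circ v$. So every tangent vector to $\cal O$ has a symbol, and the projection ${\cal O}\to G$ has constant rank, its derivative having image $\im\rho$.

A vector in the kernel of the projection has symbol $u\in\ker\rho$. By (\ref{sum}) and orthogonality, $Ku=-\ep u$. Also $A_u(\ep/w)=-\ep A_u(w)$ is a multiple of $u$, so the right-hand side of (\ref{inter}) vanishes. Thus $K$ descends, locally, to a submanifold $\D\subset G$ with tangent space $\im\rho$. The matrix $R$ defines a two-form on $\D$ by (\ref{bc}), and it is closed by (\ref{domega}). This proves Theorem~\ref{T2}.

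The set of admissible pairs $(g,K)$ is thus partitioned into maximal integrable BCs, which we call \emph{leaves}. An integrable BC with $\D$ compact is a finite cover of a compact leaf. Along any path in a leaf, (\ref{flat}) integrates to
\begin{equation}\label{dress}
K_t(w)=U_t(w)\,K_0(w)\,U_t(\ep/w)^{-1}\,,\qquad \dot U_t=-\ad L_0\;U_t\,,
\end{equation}
with $U_t$ holomorphic and invertible for $w\neq0,\infty$. In particular the poles of $K$, which are also those of $K^{-1}=K^T$, do not move.

We shall also need the symmetries of a leaf. From now on we write $K[\la]$ for $K$ as a function of $\la$. Left translations leave $K$ unchanged, while $g\mapsto gh$ sends it to $\Ad h^{-1}\,K\Ad h$.

Suppose that $\ep=1$. At $w=\mp1$, equation (\ref{flat}) says that the involutions
\begin{equation}\label{sigmas}
\sigma_R=K[0]\,,\qquad \sigma_L=\Ad g\,K[\infty]\Ad g^{-1}
\end{equation}
are constant on the leaf. Let $H_R$ and $H_L$ be their connected fixed subgroups. By (\ref{cayley}), the fixed spaces of $K[0]$ and $K[\infty]$ are the kernels in $\m$ of $F_-$ and $F_+$ respectively. Take $j_0=y$ and $j_1=Fy$. Then
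\[
L_0-y=\frac{(1-w)^2}{4w}(1+\F)y\ \hbox{ if }F_-y=0\,,\qquad
L_0=\frac{(1+w)^2}{4w}(1+\F)y\ \hbox{ if }F_+y=0\,.
\]
Since $\F$ is odd in $\la$, (\ref{flat}) becomes $\dot K=[K,\ad y]$ in the first case and $\dot K=0$ in the second. The generators of $H_L\times H_R$ are therefore tangent to the leaf, and this group preserves it. It is the whole connected symmetry group, since any symmetry must preserve $\sigma_L$ and $\sigma_R$.

Suppose that $\ep=-1$. Now $\gamma=\Ad g\,K(1)$ is constant on the leaf. Write any $y\in\g$ as $y_\n+(1-\F|_{w=1})v$, with $y_\n\in\n$ and $v\in\m$. The motion $g\mapsto e^{t\gamma y}ge^{-ty}$ has $j_0=K(1)y-y=-2v$. With $j_1=Fj_0$ we find
\[
L_0+y=y_\n-\frac{1+w^2}{2w}(1+\F)v\,,
\]
and (\ref{flat}) becomes $\dot K=[\ad y,K]$. So these motions preserve the leaf, and their velocities span $\m$. Every non-chiral leaf is therefore a single compact orbit, lying over a twisted conjugacy class.

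\section{The compact boundaries}

Let $\ct$ be a Cartan subalgebra, with roots $\beta$ and root vectors $E_\beta$. For a coweight $\mu\in i\ct$, let $z^\mu$ be the automorphism which fixes $\ct$ and multiplies $E_\beta$ by $z^{\beta(\mu)}$. A non-zero $\mu$ is \emph{minuscule} if every $\beta(\mu)$ is $0$ or $\pm1$. Up to permutations and signs, the minuscule coweights are the vector $(1,0,\ldots,0)$ and, for $N=2n$, the spinor $(\frac12,\ldots,\frac12)$. Put
\[
c(z)=\frac{1+iz}{1-iz}\,,\qquad m_\zeta(\la)=\frac{\la-\zeta}{1-\bar\zeta\la}\,,\qquad r_\zeta(\la)=\frac{m_\zeta(\la)}{m_\zeta(-\la)}\qquad(|\zeta|<1)\,.
\]

\begin{theorem}\label{T3}
Up to translations, conjugation by $O(N)$ and finite covers, the integrable BCs with $\D$ compact are exactly the leaves through $g=1$ with the following values of $K[\la]$. Here $\sigma\in\Ad O(N)$, $\sigma^2=1$, and all coweights are minuscule.
\begin{itemize}
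\item[I.] $\ep=\pm1$ and $K=\sigma$.
\item[II.] $\ep=1$ and $K=\sigma\,c(p\la)^\mu$, with $\sigma\mu=\mu$ and $p>0$. Here $\D=H_LH_R$, where $\sigma_R=\sigma$ and $\sigma_L=\sigma(-1)^\mu$.
\item[III.] $\ep=1$ and $K=c(p_L\la)^{\mu_L}\,c(p_R/\la)^{\mu_R}$, with $\beta(\mu_L)\beta(\mu_R)\geq0$ for all roots, $p_L,p_R>0$ and $p_Lp_R<1$. Here $\D=G$.
\item[IV.] $\ep=-1$ and $K=r_\zeta(\la)^\mu$, with $0<|\zeta|<1$. Here $\D$ is a translate of the conjugacy class of $e^{i\theta\mu}$, where $e^{-i\theta}=r_\zeta(i)$.
\item[V.] $\ep=-1$, $N=2n$ and $K=m_\zeta(\la)^\mu\,\sigma\,m_\zeta(-\la)^{-\mu}$, with $\mu$ the spinor, $\sigma=\Ad{\rm diag}(1,\ldots,1,-1)$ and $|\zeta|<1$. Here $\D$ is a twisted conjugacy class with isotropy algebra $u(n-1)$.
\end{itemize}
\end{theorem}

Family I consists of the conditions of \cite{MS}, and those of \cite{G} are the members of II with $\sigma_L=1$ or $\sigma_R=1$. Family IV is the higher-rank analogue of the two-spheres in $S^3$ of \cite{CD,BS}; its members with $\omega=0$ are known in geometry as symmetric submanifolds \cite{Nai}. The shape of $K$ in IV and V is that of a constant solution dressed in Sklyanin's manner \cite{Skl} (compare \cite{BU}). To our knowledge the rest of II, and III--V, have not appeared as integrable BCs for these models.

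In this section we show that the listed $K$ are admissible and have compact leaves. Admissibility is clear for I. For II and III it follows from
\[
-c(z)=c(-1/z)\,,\qquad c(p_L\la)\,c(p_R/\la)=c\Big(\frac{p_L\la+p_R/\la}{1-p_Lp_R}\Big)\,,
\]
and for IV from
\begin{equation}\label{rz}
\frac{r_\zeta+1}{r_\zeta-1}=\frac{\bar\zeta\la-\zeta/\la}{1-|\zeta|^2}\,.
\end{equation}
In V, write the roots as $\pm e_i\pm e_j$. Then $K=\sigma$ on $\ct$, and for $i,j<n$ it acts as $1$ on $E_{e_i-e_j}$ and as $r_\zeta$ on $E_{e_i+e_j}$. It exchanges $E_{e_i-e_n}$ and $E_{e_i+e_n}$, with coefficients $m_\zeta(\la)$ and $1/m_\zeta(-\la)$. On this pair $\F$ has diagonal entries (\ref{rz}), and off-diagonal entries proportional to $\la-\zeta^2/\la$ and $\bar\zeta^2\la-1/\la$, as required.

The non-chiral leaves are compact, and have the stated form, by section 5. In II, and in I with $\ep=1$, every eigenvector of $\F$ is annihilated by $F_+$ or by $F_-$. The orbit of $H_L\times H_R$ is then open in the leaf as well as compact, and so is the whole leaf.

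In III we have $\n=0$. For $p_R<s<1/p_L$, the matrix $K[is]$ is Hermitian and invertible throughout the leaf. It is positive at $g=1$, and hence everywhere. The spectrum of $\F$ at $\la=is$ therefore lies in $(-1,1)$. Taking two values of $s$ bounds $F_\pm$, and with them $F$ and $b$. Equations (\ref{DR}) and (\ref{Db}) can consequently be solved along any path in $G$, so the leaf covers $G$. The covering is trivial, because $\pi_1(G)$ is generated by loops in a maximal torus of $H_R$, which acts on the leaf.

\section{Completeness of the list}

We shall find a point of $\D$ at which $K$ normalizes a torus, and then read off $K$ from its zeros and poles.

Let $\ct_0$ be a Cartan subalgebra of the fixed algebra $\g^\alpha$. Its centralizer $\ct$ is a Cartan subalgebra of $\g$. Either $\alpha$ is inner and $\ct=\ct_0$, or $N=2n$ and $\alpha$ acts on the roots by $e_n\mapsto-e_n$. Call a point of $\D$ \emph{toral} if $\ct_0$ can be chosen so that $b\in\ct$.

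At a toral point (\ref{K}) gives $K=\alpha$ on $\ct$. Hence $KE_\beta=k_\beta(\la)E_{\alpha\beta}$, where the $k_\beta$ are rational, have modulus one for real $w$, and have divisors which are additive in $\beta$. They obey two restrictions.

(a) If $\alpha\beta=\beta$, then either $\ep k_\beta=-1$ or $\ep k_\beta=(1+f)/(1-f)$ with $f=f_+\la+f_-/\la$. So $k_\beta$ has degree at most two, and if the degree is two then $\ep k_\beta=-1$ at $\la=0$ and $\infty$.

(b) If $\alpha\beta\neq\beta$, then $k_\beta$ has degree at most one. To see this, put $k=k_\beta$ and $k'=k_{\alpha\beta}$. If the span of $E_\beta$ and $E_{\alpha\beta}$ meets $\n_{\mathbb C}$, it contains a constant eigenvector, and $k$ is constant. Otherwise $\F$ acts on this span with diagonal entries $f$ and off-diagonal entries $h,h'$, where
\begin{equation}\label{block}
f=\frac{kk'+1}{kk'-1}\,,\qquad h=\ep k(1-f)\,,\qquad hh'=f^2-1\,.
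\end{equation}
Thus $\ep k$ is the ratio of the quadratics $\la h$ and $\la(1-f)$, and it is enough to find a common zero. If $h$ vanishes at $\pm\la_0\neq0,\infty$, then $f^2=1$ there, and the odd function $f$ equals $1$ at one of the two points. If instead $h$ lacks its term in $\la^{-1}$ or in $\la$, then so does $f$, and the common zero is at $0$ or $\infty$.

In the outer case we write the divisor of $k_{e_i\pm e_j}$ as $d_i\pm d_j$. Since $K[\la]K[-\la]=1$, the divisor $d_i$ is odd under $\la\mapsto-\la$ for $i<n$, while $d_n$ is even. They are thus the odd and even parts of the divisor of $k_{e_i+e_n}$.

\medskip\noindent{\it The non-chiral case.}
Here $\n=\g^\alpha$, and $b$ commutes with $\n$, so every point is toral. Real $w$ corresponds to $|\la|=1$. Every function $f_+\la+f_-/\la$ which is imaginary on this circle is of the form (\ref{rz}), for a unique $\zeta$.

Let $\alpha$ be inner and $K$ non-constant. By (a), each non-constant $k_\beta$ equals some $r_\zeta$ with $\zeta\neq0$. Inside the unit disc $r_\zeta$ has just one zero, at $\zeta$, and one pole, at $-\zeta$; and $r_{-\zeta}=1/r_\zeta$. Fix a $\zeta$ which occurs. The order of $k_\beta$ at $\zeta$ is $\beta(\mu)$ for a minuscule $\mu$, and $k_\beta=r_\zeta^{\beta(\mu)}$ whenever $\beta(\mu)\neq0$. These root vectors generate $\g_{\mathbb C}$, so $K=r_\zeta^\mu$, which is IV.

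Let $\alpha$ be outer. By (b), the divisor of $k_{e_i-e_n}$ is zero or $[z_i]-[1/\bar z_i]$, with $|z_i|\neq1$. In the second case its even part $-d_n$ is non-zero, and determines $z_i$ up to sign. So either $K$ is constant or, after changing the signs of some of $e_1,\ldots,e_n$, all the $z_i$ equal one $\zeta$ with $|\zeta|<1$. All divisors then agree with those of V.

Now $K$ is conjugation by a reflection in the $n$th plane together with rotations, with eigenvalues $\kappa_i^{\pm1}$, in the others. By (\ref{block}) and (\ref{rz}), $\kappa_i^2=k_{e_i-e_n}k_{e_i+e_n}=r_\zeta$. If $\zeta\neq0$, then (a) applied to $k_{e_i+e_j}=\kappa_i\kappa_j$ shows that the $\kappa_i$ are equal. If $\zeta=0$, then $\kappa_i=\pm i$, and further sign changes of the $e_i$ make them equal. So $K$ differs from V only by a constant rotation of the axis of the reflection, which is removed by conjugation.

\medskip\noindent{\it The chiral case.}
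We use compactness to choose a point at which $|b|^2$ is least. By (\ref{Db}), $D_u|b|^2=\ip b{Su}$, so that $\alpha^2b=b$ there. Write $b=b_++b_-$ with $\alpha b_\pm=\pm b_\pm$. Since $b$ commutes with $\n=\ker(1+\alpha)$, so does $b_-$. For $y\in\g^\alpha$, the element $[b_-,y]$ then lies in $\n$ and is orthogonal to $\n$, and so vanishes. Choosing $\ct_0$ to contain $b_+$, we see that the point is toral.

Take a root with $\alpha\beta=\beta$, and let $\alpha=e^{i\theta}\neq-1$ and $B=i\phi$ on $E_\beta$. Let $u$ be a unit vector in the corresponding real plane, and move with velocity $\rho u$, transporting $u$ in parallel. By (\ref{DR}) and (\ref{Db}), the second derivative of $|b|^2$ is
\begin{align*}
&\ip{D_ub}{Su}+\ip{b}{\alpha[Bu,u]+[Bu,\alpha^{-1}u]}\\
&\qquad=\big(2\sin^2\theta-\phi^2(1-\cos\theta)\big)-\phi^2(1+\cos\theta)=2(\sin^2\theta-\phi^2)\,,
\end{align*}
and this cannot be negative. By (\ref{Fpm}), $f_\pm=ia_\pm$ with $a_\pm=(\sin\theta\pm\phi)/(4\cos^2\frac\theta2)$, so that $a_+a_-\geq0$. The zeros of $k_\beta$ are at $\la=is$, where $a_+s^2-s-a_-=0$ and $s\neq0$, and its poles are at $-is$. The roots $s$ are real, and of opposite signs if there are two. Hence:
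\begin{itemize}
\item[$(*)$] in the upper half-plane $k_\beta$ has at most one zero and at most one pole, and these are simple and lie on the imaginary axis.
\end{itemize}

If $\alpha$ is outer, then $(*)$ for the roots $e_i\pm e_j$, $i,j<n$, shows that $d_i$ is supported on the imaginary axis. By (b), the divisor of $k_{e_i+e_n}$ is zero or $[z]-[\bar z]$ with $z$ not real. Its odd part $d_i$ contains $z$, so $z$ is imaginary and $d_n=0$. Thus $(*)$ holds for all roots. In both cases it follows that
\[
K[\la]=\sigma\prod_{k=1}^{l}c(\la/s_k)^{\mu_k}\,,\qquad\sigma=K[0]\,,
\]
where the $s_k>0$ are distinct, and the $\mu_k\in i\ct_0$ are minuscule with $\beta(\mu_j)\beta(\mu_k)\leq0$ for $j\neq k$. The cases $l=0$ and $l=1$ are I and II.

Suppose that $l\geq2$, with $s_2<s_1$. Define positive roots by adding a small regular element of $i\ct_0$ to $\mu_1-\mu_2$. Then $\mu_1$ and $-\mu_2$ are dominant, and the highest root $\vartheta$ is fixed by $\alpha$. So $\vartheta(\mu_1)=1$ and $\vartheta(\mu_2)=-1$, and by $(*)$ all other $\vartheta(\mu_k)$ vanish. By (a), $k_\vartheta=-c(\la/s_1)/c(\la/s_2)$.

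Let $\s$ be the $su(2)$ subalgebra belonging to $\vartheta$. The root spaces with $\beta(\vartheta^\vee)=\pm1$ form the odd part of an involution, and so generate $\g_{\mathbb C}$. Their sum splits into $\s$-doublets $Y={\rm span}(v,[E_\vartheta,v])$, with $v$ a common eigenvector of $\sigma$ and $\ct_0$. On each $Y$ the matrix $K$ is diagonal, with eigenvalues in the ratio $k_\vartheta$. In particular, each of $K[0]$ and $K[\infty]$ has eigenvalues $1$ and $-1$ on $Y$.

The flows (\ref{flow}) with $u\in\s$ preserve the property that $\alpha$ and $\tau$ map $\s$ into itself. Along them $\rho$ remains invertible on $\s$, because its ranks on $\s$ and $\s^\perp$ are lower semicontinuous and have a constant sum. As $\D$ is compact, we can therefore move within $\D$ from $g$ to $gh$, for any $h\in\exp\s$, keeping $L_0\in\s_{\mathbb C}$. The matrices $U_t$ of (\ref{dress}) then preserve $Y$.

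By (\ref{sigmas}), this motion leaves $K[0]$ fixed and conjugates $K[\infty]$ by $h$. Since $SU(2)$ is transitive on the lines in $Y$, we can choose $h$ so that the two have a common fixed vector $v'\in Y$. At that point $F_\pm v'=0$, and so
\begin{equation}\label{fixed}
K[\la]\,v'=v'\quad\hbox{for all }\la\,.
\end{equation}

This has two consequences. First, for $k\geq3$ the coweight $\mu_k$ has a single weight $\nu$ on $Y$. Near $is_k$ the restriction of $K$ to $Y$ is $(\la-is_k)^\nu$ times an invertible holomorphic matrix, and by (\ref{dress}) it remains so along the path. Then (\ref{fixed}) forces $\nu=0$. As this holds for every $Y$, we would have $\mu_k=0$; so $l=2$.

Second, take $s_2<s<s_1$. Along the path $K[is]$ is Hermitian and invertible on $Y$. It is definite at the start, because $k_\vartheta(is)>0$, and by (\ref{fixed}) it must be positive. But at the start its signs are the eigenvalues of the automorphism $\sigma(-1)^{\mu_2}$. This is therefore trivial on every $Y$, and so $\sigma=(-1)^{\mu_2}$. Hence
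\[
K[\la]=c(\la/s_1)^{\mu_1}\,c(s_2/\la)^{-\mu_2}\,,
\]
which is III, with $p_Lp_R=s_2/s_1<1$. This completes the proof of Theorem~\ref{T3}.

\section{Residual symmetries and examples}

Theorem~\ref{T3} determines which pairs of left and right symmetries a compact integrable boundary can have. Write $G_M=SO(M)\times SO(N-M)$, so that $G_M\cong G_{N-M}$. An involution is $\Ad O$ with $O^2=\pm1$. The involution $(-1)^\mu$ is conjugation by ${\rm diag}(-1,-1,1,\ldots,1)$ for the vector, and by a complex structure for the spinor. Up to order and conjugation, the pairs $(H_L,H_R)$ are therefore as follows, with $U(n)$ occurring only for $N=2n$.
\begin{center}
\begin{tabular}{c|c|l}
family & parameters & $(H_L,H_R)$\\ \hline
I & 0 & $(G_M,G_M)$, $(U(n),U(n))$\\
II & 1 & $(G_{M+2},G_M)$, $(U(n),G_{2M})$, $(U(n),U(n))$\\
III & 2 & $(G_2,G_2)$, $(U(n),G_2)$, $(U(n),U(n))$
\end{tabular}
\end{center}
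Thus many of the unequal pairs which the bootstrap permits \cite{G} are realized classically. Others, such as $(G_0,G_4)$ for $N\geq7$, are realized by no compact BC of the kind considered here.

The pair $(G_{M+2},G_M)$ has a simple description. Fix subspaces $V\subset V'$ of $\mathbb R^N$, of dimensions $M$ and $M+2$, and let $Z$ generate unit rotations of the plane $\Pi=V'\cap V^\perp$. Then $\D$ is the component of $\{g:gV\subset V'\}$ containing $1$. At $g=1$ we have $F=p\ad Z$ on $\Pi\wedge V'^\perp$, $F=-p^{-1}\ad Z$ on $\Pi\wedge V$, and $F=0$ in the remaining tangent directions. Symmetry determines $F$ elsewhere.

When both coweights in III are spinors, the BC can be written out at every point, and this gives an independent check. Let $J_L,J_R$ be constant orthogonal complex structures, and put
\[
J=g^{-1}J_Lg\,,\qquad C=\big(1+p_L^2p_R^2+p_Lp_R\{J,J_R\}\big)^{1/2}\,,
\]
where braces denote the anticommutator. The matrix $C$ commutes with $J$ and $J_R$, and $C\geq1-p_Lp_R>0$. The BC and its reflection matrix $K=\Ad k$ are
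\begin{equation}\label{ex}
\{C,j_1\}=[\,p_LJ+p_RJ_R\,,\,j_0\,]\,,\qquad k=C+p_L\la J+p_R\la^{-1}J_R\,.
\end{equation}
Indeed $k^Tk=(1+p_L^2\la^2)(1+p_R^2\la^{-2})$, and (\ref{flat}) follows from $(\la^2-1)\dot k=\la^2[k,j_0]-\la\{k,j_1\}$. The $\la^3$ term of this is the identity $\dot J=[J,j_0]$, and the $\la$ term is the BC. The other two terms are $\dot C=[C,j_0]-p_L\{J,j_1\}$ and $\dot C=p_R\{J_R,j_1\}$. On anticommuting with $C$ and using the BC, each becomes the identity $\partial_0(C^2)=p_Lp_R\{\dot J,J_R\}$. Setting $p_L=0$ or $p_R=0$ in (\ref{ex}) recovers the corresponding condition of \cite{G}.

We end with the scope of these results. The arguments of sections 4 and 5 apply unchanged to any compact simple group of rank at least two, if (ii) is replaced by $R\in\pm\Aut\g$. For non-compact $\D$ we have the algebraic description of Theorem~\ref{T2}, but no explicit list in the chiral case. Boundary potentials and extra boundary degrees of freedom lie outside our definition of a BC. Finally, everything here is classical: whether the anomaly counting of \cite{M} extends to families II--V, and how their parameters renormalize, remain open.

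\end{document}
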